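# Robust chaos survives regularization for most parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A three-dimensional Filippov system can have a chaotic sliding attractor for an open set of parameters. We prove that this chaos survives smoothing of the switch. Outside a parameter set whose measure is at most a power of the smoothing width, the smooth system has no stable cycle near the attractor, and almost every nearby orbit is governed by one of finitely many SRB measures. Their limits are absolutely continuous invariant measures of the Filippov return map. Parameters must be excluded: in the unimodal case, windows of stable periodicity become dense. The theorem applies to an open set of grazing–sliding bifurcations. Its core is a self-contained parameter exclusion argument of Benedicks–Carleson type that is uniform as the fold sharpens to a corner.

## 1. Introduction

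### 1.1 The problem and earlier work

Let $Z_\pm$ be $C^\infty$ vector fields on $\mathbb R^3$ or $\mathbb R^2\times S^1$, depending smoothly on a parameter $a$. Let $y$ be a real coordinate, and consider
$$\dot z=\phi(y/\epsilon,\epsilon)\,Z_+(z,a)+\big(1-\phi(y/\epsilon,\epsilon)\big)\,Z_-(z,a).\tag{1}$$
As $\epsilon\to0$ this becomes a Filippov system with switching surface $\Sigma=\{y=0\}$. Does the Filippov system predict the long-term behaviour of (1)?

In the plane, Kristiansen [K1] described the passage near a visible fold and proved that the grazing of a repelling cycle becomes a unique saddle-node. See also Bonet and Seara [BS1, BS2]. As [K1] remarks, in higher dimensions grazing can create chaotic attractors. In the Filippov model these persist on open parameter sets, because the return map folds at a corner and can expand everywhere [BYG, DKN, Ko, Si].

Regularization destroys this mechanism. It rounds the corner and thickens the interval map into a surface diffeomorphism, as in the Hénon family. Chaotic invariant sets are known in various regularized systems [BS2, CS, K2], but their existence does not determine what typical orbits do.

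The theory of Hénon-like and rank-one attractors [BC, MV, BY, BV, WY], applied to slow–fast systems in [GWY], gives SRB measures for a positive-measure set of parameters. It fixes a smooth one-dimensional family first and then takes the Jacobian small. Here the family degenerates with the same $\epsilon$ that controls the Jacobian, so that theory does not apply directly. To my knowledge, no SRB measure had been constructed for regularized grazing–sliding. We obtain them for asymptotically full measure of parameters, and identify their limits.

### 1.2 Hypotheses

The function $\phi:\mathbb R\times[0,\epsilon_0]\to(0,1)$ is $C^\infty$, has $\partial_s\phi>0$, and has limits $0$ and $1$. Put $W(y)=(1-\phi)/\phi$, evaluated at $(y/\epsilon,\epsilon)$.

**(R)** There are $S,y_0,\gamma,C>0$ such that, for small $\epsilon$ and on the bounded range of heights considered:

- $yW''\ge |W'|/C$ for $S\epsilon\le y\le y_0$;
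- $W,W',W''\to0$ uniformly on $y\ge\epsilon^\gamma$;
- each derivative of $W$ is bounded on $y\ge0$ by a power of $1/\epsilon$.

The class (A1)–(A2) of [K1] has $W=(\epsilon/y)^k\Psi(\epsilon/y,y)$ in the tail, with $\Psi$ smooth and positive. It satisfies (R) with $\gamma=1/4$. So does the $\tanh$ regularization.

**(F1)** $I$ is a compact arc, with coordinate $x$, in the sliding region $\{y=0,\ Z_+y<0<Z_-y\}$, transverse to the sliding flow. The Filippov orbit of each $x\in I$ first returns to $I$ at a point $f_a(x)\in\operatorname{int}I$. It arrives along a sliding segment, after a time continuous in $(x,a)$. Meanwhile it stays in $y\ge0$, and meets $\Sigma$ only at sliding points and visible folds ($Z_+y=0$, $Z_+^2y>0$, $Z_-y>0$).

**(F2)** The orbit *grazes*, meaning that it has an isolated contact with $\Sigma$, exactly when $x$ lies in a finite set $\mathcal C\subset\operatorname{int}I$. It then grazes once, and the minimal height of the incoming $Z_+$-arc has nonzero $x$-derivative. We choose the coordinate $x$ so that $\mathcal C$ is independent of $a$.

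**(F3)** $|f_a'|\ge\lambda_0>1$ off $\mathcal C$.

One may use the $k$-th return throughout instead of the first. The map $f_a$ is continuous and piecewise $C^{3/2}$ (§6). We call the points of $\mathcal C$ *corners*. A corner is *turning* if $f_a'$ changes sign there.

A parameter is *nonresonant* if $f_a^n(\mathcal C)\cap\mathcal C=\emptyset$ for all $n\ge1$. It is *transversal* if, in addition, for each turning corner $c$,
$$\mathcal T(c,a):=\sum_{j\ge0}\frac{(\partial_af_a)(f_a^jc)}{(f_a^j)'(f_ac)}\ne0 .$$

Let $F_{a,\epsilon}$ be the return map of (1) to the strip $\mathcal R=I\times[-y_*,y_*]$ swept out from $I$ along $Z_-$. Here $y_*$ is small and independent of $\epsilon$. An *SRB measure* is an invariant probability with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

### 1.3 Results

**Theorem A.** Assume (R) and (F1)–(F3), and let $a_0$ be transversal. There are an interval $A$ around $a_0$, a constant $\chi_0>0$ and, for all small $\epsilon$, sets $A_\epsilon\subset A$ with
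$$|A\setminus A_\epsilon|\le\epsilon^{\gamma/40},$$
such that the following hold.

1. **Chaos.** For $a\in A_\epsilon$, Lebesgue-almost every point of $\mathcal R$ lies in the basin of one of finitely many ergodic SRB measures of $F_{a,\epsilon}$. Every ergodic invariant probability has a Lyapunov exponent at least $\chi_0$. In particular, no stable cycle meets $\mathcal R$.
2. **Statistics.** Let $\epsilon\to0$ and $A_\epsilon\ni a_\epsilon\to a_*\in A$, with $a_*$ nonresonant. Every weak limit of these SRB measures is an absolutely continuous invariant probability of $f_{a_*}$.
3. **Windows.** If there is exactly one turning corner, then each subinterval of $A$ contains, for all small $\epsilon$, an open set of parameters with a stable cycle.

The return times are bounded above and below on the attractor, so these measures suspend to physical measures of the flow (1). Corollary C in §7 applies the theorem to grazing–sliding bifurcations.

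Bound periods and parameter exclusion come from [BC]. The use of transversality follows [Ts]. Defining critical behaviour by expansion in the past is related to [Ta], and the treatment of very close returns in §4 is inspired by [BV]. Our argument constructs no critical set and follows no critical points in the parameter. Lemmas 3 and 5 replace those steps.

## 2. A theorem on smoothed corners

Let $f_a:I\to\operatorname{int}I$ be continuous, with a fixed finite set $\mathcal C$ of corners. On each closed piece, assume that $f$ is $C^1$ in $(x,a)$, that $f_a'$ is Hölder, and that $|f_a'|\ge\lambda_0>\lambda>1$.

For small $\eta>0$, consider $C^\infty$ families of embeddings of $I\times[-1,1]$ into its interior,
$$F_a(x,y)=(g_a(x),0)+E_a(x,y).$$
We suppress their dependence on $\eta$. Assume the following as $\eta\to0$, uniformly in $a$.

**(H1)** $g\to f$ and $\partial_ag\to\partial_af$ uniformly. The derivative $g'$ is bounded and tends to $f'$ locally uniformly off $\mathcal C$.

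**(H2)** The set $\{|g_a'|\le\lambda\}$ consists of one interval for each turning corner, shrinking to that corner. On these *critical intervals*, $|g''|\ge1/\eta$ and $|\partial_ag'|\le C|g''|$.

**(H3)** For a fixed $K\ge1$ and some $b=b(\eta)$ with $\log b/\log\eta\to\infty$,
$$\|g\|_{C^2}\le M:=\eta^{-K},\qquad \|E\|_{C^2}\le b,\qquad|\det DF_a|\ge b^K.$$
The norms include derivatives in $a$.

**Theorem B.** If $a_0$ is transversal, conclusions 1–3 hold for $F_a$, with an exceptional parameter set of measure at most $\eta^{1/20}$.

### Conventions

We work in $Q=I\times[-b,b]$, which contains the image of $F_a$. Write
$$z_j=(x_j,y_j)=F_a^jz,\qquad w_j=w_j(z)=DF_a^j(z)(1,0).$$
Let $\Lambda$ bound $\|DF\|$. The determinant, second row and second column of $DF$ are $O(b)$.

Fix $\kappa>0$ with $e^{3\kappa}<\lambda$. Outside the critical intervals, $DF$ expands vectors of slope $O(b)$ by at least $e^{3\kappa}$. Fix $\alpha>0$ small in terms of $\kappa$ and $\Lambda$, and put
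$$H=\log\tfrac1\eta,\quad B=\log\tfrac1b,\quad T=B^{2/3}H^{1/3},\quad L=200K,\quad n_0=\lceil LH/\alpha\rceil .$$
Thus $H\ll T\ll B\ll T^2$. We later choose an integer $N$ large, then $A$ short, then $\eta$ small. Constants $C$ do not depend on these choices or on $\alpha$. The symbol $o(1)$ refers to $\eta\to0$, and $o(n)$ means $o(1)\,n$. Measure estimates are for outer measure.

## 3. Parameter exclusion

### 3.1 Visits and blocks

**Lemma 1.** If $|u|=1$ and $|DF^j(z)u|\ge1/R$ for $0\le j\le n$, then $\|DF^j(z)\|\le CR^2|DF^j(z)u|$ for these $j$.

Let $J(z)\le\infty$ be maximal such that $|w_j|\ge1$ for all $j\le J(z)$. There is $\theta(z)=O(b)$ such that
$$|DF^j(z)(-\theta(z),1)|\le(Cb)^j\qquad(1\le j\le J(z)).$$

*Proof.* Put $U_j=DF^ju$, and write $DF^ju^\perp=\theta_jU_j+R_j$ with $R_j\perp U_j$. Then $|R_j|=|\det DF^j|/|U_j|\le R(Cb)^j$. Also
$$|\theta_{j+1}-\theta_j|\le R\,|DF\,R_j|\le\Lambda R^2(Cb)^j.$$
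This proves the first claim. For $u=(1,0)$ we have $R=1$ and $\theta_1=O(b)$. Take $\theta=\theta_{J}$, or the limit if $J=\infty$, and use $DF^j(-\theta,1)=(\theta_j-\theta)U_j+R_j$. ∎

Call $t\ge0$ a *record time* of $z$ if $|w_j|\le2|w_t|$ for all $j\le t$. Then $w_t$ is parallel to $(1,\sigma)$, with $\sigma=O(b)$.

A *visit* is a triple $(a,z,t)$ such that $t$ is a record time and $x_t$ lies in a critical interval. Put $z^+=z_{t+1}$, $V_j=w_j(z^+)$ and $\theta=\theta(z^+)$. Then
$$DF(z_t)(1,\sigma)=D\,(1,0)+O(b)\,(-\theta,1),\qquad D=g_a'(x_t)+(1,\theta)\cdot DE_a(z_t)(1,\sigma).\tag{2}$$
By Lemma 1,
$$DF^{j+1}(z_t)(1,\sigma)=D\,V_j+O(b)\qquad(0\le j\le J(z^+)).\tag{3}$$
Define
$$\rho=\max\{\eta|D|,e^{-T(t+1)}\},\qquad \ell=\log\tfrac1\rho,\qquad p=\inf\{j:|V_j|\ge2\eta\rho^{-1.9}\}.$$
Since $\rho\le C\eta$, we have $p\ge\ell/C$. The visit is *saturated* if $\rho=e^{-T(t+1)}$. It is *deep* if $\ell\ge LH$, and *shallow* otherwise.

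The *free times* of $z$ are defined recursively, starting with $0$. Let $t$ be free.

- If $x_t$ is outside the critical intervals, the next free time is $t+1$.
- Otherwise $t$ is a *return*. If it is unsaturated, $p<\infty$ and $p\le J(z^+)$, then the next free time is $t'=t+1+p$, and $[t,t')$ is a *block*. In all other cases the sequence stops.

By (3), a block satisfies
$$|w_{t'}|/|w_t|=(1+o(1))\,|D||V_p|\ge\rho^{-0.9}.\tag{4}$$
Since $|V_j|<|V_p|$ for $j<p$, (3) also shows inductively that every free time is a record time. Thus returns are visits.

A point is *$n$-good* if it has no return before time $\min(n,n_0)$, and
$$\sum_{\text{deep returns }t\le j}\ell_t\le\alpha j\qquad\text{for all }j<n.$$
Every return $t<n$ of such a point has $\ell_t\le\alpha t$.

A parameter is *$n$-regular* if, for **every** visit with that parameter, $z^+$ is $\min(n,p)$-good. It is *regular* if it is $n$-regular for all $n$.

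**Lemma 2.** Let $a$ be $n$-regular and let $z$ be $k$-good, with $k\le n$. Every return $t<k$ starts a block with $p+1\le2\ell/\kappa$, and its $z^+$ is $p$-good. A shallow block expands by at least $e^{1.4\kappa(p+1)}$. For $i\le j\le k$,
$$|w_j|\ge e^{\kappa j},\qquad|w_i|\le2e^{C\alpha k}|w_j|,\qquad\|DF^{j-i}(z_i)\|\le Ce^{C\alpha k}\frac{|w_j|}{|w_i|}.\tag{5}$$

*Proof.* We use induction on $k$. A return $t<k$ is unsaturated because $\ell\le\alpha t$. Put $j_1=\lceil1.9\ell/\kappa\rceil<k$. The point $z^+$ is $\min(j_1,p)$-good, so $|V_j|\ge e^{\kappa j}$ up to that time. Hence $p\le j_1$ and $p\le J(z^+)$.

If the return is shallow, then $p\le n_0$, so $z^+$ has no return before time $p$. Thus $e^{3\kappa(p-1)}<2\eta\rho^{-1.9}$, which gives $3\kappa(p+1)\le1.9\ell$. The claimed expansion follows from (4).

Let $t'$ be the first free time that is at least $j$. Both $t'-j$ and the total length of the deep blocks before $t'$ are at most $2\alpha j/\kappa$. Therefore
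$$\log|w_j|\ge1.4\kappa\,(j-2\alpha j/\kappa)-(2\alpha j/\kappa)\log\Lambda\ge\kappa j.$$
Also $|w_i|\le2|w_{t'}|\le2\Lambda^{t'-j}|w_j|$. Lemma 1 gives the last estimate. ∎

If $a$ is regular, the same argument applies to $z^+$ for every visit. It gives $p+1\le2\ell/\kappa$, $p\le J(z^+)$, and the expansion of shallow blocks.

### 3.2 Close visits fall into few classes

**Lemma 3.** Let $0<r\le\eta$, and let $m=m(r)\ge0$ be the least integer with $e^{-T(m+1)}\le r$. The visits, over all parameters, with $\rho\le r$ and $J(z^+)\ge m$ can be divided into at most $r^{-o(1)}$ classes with the following property.

For two visits $(a,z,t)$ and $(a',z',t')$ in one class, put $h=|a'-a|$ and $\Delta=(\Delta x,\Delta y)=z'_{t'}-z_t$. Then
$$|\Delta|\le C(r+h),\qquad|\Delta y-\sigma\Delta x|\le C(r^2+h).$$
If also $h=0$, $t=t'=m$, and $z,z'$ lie on one horizontal line, then $|z-z'|\le r^{1-o(1)}$.

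*Proof.* The bound $\rho\le r$ forces $t\ge m$. Put two visits in the same class if they belong to the same corner and, when $m\ge1$, their points $(z_{t-m},a)$ lie in the same cube of a grid of side $M^{-3m}$. There are at most $CM^{9m}\le r^{-o(1)}$ classes, since $H\ll T$.

Let $\delta=|\Delta|+h$. We claim that
$$|\Delta y-\sigma\Delta x|\le\delta^2+h+r^3,\qquad|\sigma-\sigma'|+|\theta-\theta'|\le CM\delta+r^3.\tag{6}$$
For $m=0$, both left sides are $O(b)\le r^3$. Let $m\ge1$. Then $r\ge e^{-2Tm}$, so every quantity of the form $(M^Cb)^m$ is $o(r^3)$.

Shift time so that both visits occur at time $0$. Normalize $w_0=(1,\sigma)$ and $w_0'=(1,\sigma')$, and put $\Delta_j=z_j'-z_j$. For $0\le i\le m$,
$$\Lambda^{-i}\le|w_{-i}|,|w'_{-i}|\le3,\qquad|\Delta_{-i}|+h\le C^mM^{-3m}.$$

*Positions.* Put $\omega_i=|w_{-i}\wedge\Delta_{-i}|$. Taylor's formula gives
$$\Delta_0=DF^i\Delta_{-i}+O(C^ih+C^iM|\Delta_{-i}|^2).$$
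Split $\Delta_{-i}$ along $w_{-i}$ and its orthogonal complement, and absorb the quadratic term. This gives
$$|\Delta_{-i}|\le C^i(\delta+\omega_i).\tag{7}$$
The vector $w_{-i+1}$ and the one-step Taylor remainder both carry a factor $b$ in their second component. Hence
$$\omega_{i-1}\le Cb\,(\omega_i+M|\Delta_{-i}|^2+h)\le Cb\,(\omega_i+C^iM\delta^2+h),$$
where we used (7) and $C^iM\omega_i\le1$. Iterating from $i=m$ gives
$$\omega_i\le(Cb)^{m-i}+C^i\delta^2+h.$$
The case $i=0$ is the first part of (6). By (7), we also get $|\Delta_{-i}|\le C^i(\delta+(Cb)^{m-i})$.

*Incoming slopes.* The numbers $\Omega_i=|w_{-i}\wedge w'_{-i}|$ satisfy
$$\Omega_{i-1}\le Cb\,\big(\Omega_i+M(|\Delta_{-i}|+h)\big).$$
Thus $|\sigma-\sigma'|=\Omega_0\le\delta+o(r^3)$.

*Contracted directions.* Let $A_j,A_j'$ be the derivatives along the orbits of $z^+,z'^+$. Then $\|A_j-A'_j\|\le C^{j+1}M\delta$. Let $s_j,s_j'$ be the iterates of $(-\theta,1),(-\theta',1)$. Variation of constants gives
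$$(\theta-\theta')V_m=s_m'-s_m-\sum_{j<m}A_{m-1}\cdots A_{j+1}(A_j'-A_j)s_j'.$$
Lemma 1, applied in the direction of $V_{j+1}$ with $R=\Lambda^{j+1}$, gives $\|A_{m-1}\cdots A_{j+1}\|\le C^{j+1}|V_m|$. Therefore $|\theta-\theta'|\le2(Cb)^m+CM\delta$. This proves (6).

By (2) and (6), the values of $g'$ at the two visits differ by at most $2r/\eta+Cb(M\delta+r^3)$. By (H2), $x$ is a function of $(g',a)$ on the critical interval, with partial derivatives bounded by $\eta$ and $C$. So
$$|\Delta x|\le3r+Ch+o(\delta).$$
Combine this with (6), noting that $\delta=o(1)$ if $m\ge1$ and that $|\Delta y|\le2b$ if $m=0$. We obtain $\delta\le C(r+h)$, and then the second estimate. The last assertion follows from (7) with $\omega_m=0$. ∎

### 3.3 Linearization

For a free time $t_*$ and a number $h>0$, consider the condition
$$\begin{aligned}\log\tfrac1h&\ge\log|w_{t_*}|+0.3LH-3,\\ \log\tfrac1h&\ge\log|w_t|+1.1\ell_t-3\quad\text{for every deep return }t<t_*.\end{aligned}\tag{$*$}$$

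**Lemma 4.** Assume $(*)$. Let $\Delta_0=(u_0,0)$ with $|u_0|\le Ch$, and let
$$\Delta_{j+1}=DF(z_j)\Delta_j+P_j+O(M|\Delta_j|^2)\qquad(j<t_*).$$
Suppose that one of the following holds:

- (a) $P_j=0$ and $a$ is regular;
- (b) $|P_j|\le Ch$, $a$ is $n$-regular, $z$ is $n$-good, and $t_*\le n$.

Then $\Delta_{t_*}=u\,w_{t_*}+(0,\beta)$, where
$$u=u_0+\sum_tP_t^x/w_{t+1}^x+o(h).$$
The sum runs over the free times $t<t_*$ that are not returns, and the superscript denotes the first component. In case (a), $\beta=o(h|w_{t_*}|)$.

*Proof.* Set $\rho_t=1$ at non-returns and at $t_*$. We first show that
$$h\sum_{\text{free }t\le t_*}|w_t|\rho_t^{-1.05}\le M^{-4}.\tag{8}$$
By (4) and geometric growth along free times, the terms other than deep returns contribute $O(\eta^{0.15L})$. For a deep return put $d_t=-\log(h|w_t|)\ge1.1\ell_t-3$. Its term is $O(e^{-d_t/22})$. The $d_t$ are $1$-separated and exceed $LH$, so these terms contribute $O(\eta^{L/22})$. This proves (8).

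Put $\zeta=0$ in case (a) and $\zeta=1$ in case (b), and let $R_t=M^3h^2|w_t|^2+\zeta h$. At free times write $\Delta_t=u_tw_t+(0,\beta_t)$. We prove inductively that $|u_t|\le Ch$, and that $|\Delta_j|\le Mh|w_t|$ for $j\le t$.

Under this hypothesis,
$$|w_{j+1}\wedge\Delta_{j+1}|\le Cb\,|w_j\wedge\Delta_j|+C|w_t|R_t\qquad(j<t).$$
Since $w_0\wedge\Delta_0=0$, we get $|\beta_t|\le CR_t$.

If $t$ is not a return, it follows that
$$u_{t+1}=u_t+P_t^x/w_{t+1}^x+O\big(M^3h^2|w_t|+b\zeta h/|w_t|\big).$$

Now let $t$ start a block. Put $\varepsilon_t=\rho^{-1.05}R_t/|w_t|$. The sum of $\varepsilon_t$ over all blocks is $o(h)$. This follows from (8) and, in case (b), from $\rho^{-1.05}/|w_t|\le e^{-\kappa t/2}$ and $t\ge n_0$.

Write $\Delta_{t+1+j}=u_tw_{t+1+j}+r_j$, so that $r_0=O(R_t)$. We claim that
$$|r_j|\le\rho^{-0.05}R_t|V_j|\le\varepsilon_t|w_t||D||V_j|\qquad(0\le j\le p).$$
The second inequality holds because $\rho\le|D|$. If the claim holds at $i<p$, then (3) gives
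$$|\Delta_{t+1+i}|\le Ch|w_t|\,(1+|D||V_i|).$$
Since $D^2|V_i|\le1/\eta$, the next inhomogeneous term is $O(R_t|V_i|)$. Propagating these terms by (5), applied to $z^+$, gives
$$|r_j|\le C(p+1)e^{C\alpha p}R_t|V_j|.$$
This proves the claim, because $p\le2\ell/\kappa$ and $\alpha$ is small.

By (4), the block changes $u_t$ by $O(\varepsilon_t)$, and $|\Delta_j|\le Ch|w_{t'}|$ throughout it. All the errors in $u$ sum to $o(h)$, and the main series is $O(h)$. The induction closes. ∎

### 3.4 Two counting lemmas

**Lemma 5.** Let $G\subset(0,\infty)$ be a union of at most $k$ bounded open intervals. Let $X$ be a subset of a fixed bounded interval, with $\log(1/|x-x'|)\notin G$ for distinct $x,x'\in X$. Then $|X|\le C3^ke^{-|G|}$.

*Proof.* List the components $(u_i,v_i)$ of $G$ in increasing order. A subset of $X$ of diameter at most $e^{-v_{i-1}}$ splits into at most $3e^{u_i-v_{i-1}}$ sets of diameter less than $e^{-u_i}$. By hypothesis, each of these has diameter at most $e^{-v_i}$. Iterate. ∎

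Let $a_*$ be nonresonant and write $f=f_{a_*}$. The points of $\bigcup_{j<N}f^{-j}\mathcal C$ cut $I$ into a family $\mathcal Z_N$ of intervals. Put $\pi(Z)=\sup_Z1/|(f^N)'|$.

The critical intervals and the non-turning corners also cut $I$ into intervals. These define the *itinerary* of an $F_a$-orbit while it avoids the critical intervals. An *$N$-segment* is a piece of such an orbit of length $N$, starting in $F_a(Q)$.

**Lemma 6.** We have $\sum_{Z\in\mathcal Z_N}\pi(Z)\le C$ for all $N$. Given $N$, let $a,a'$ be close to $a_*$ and let $\eta$ be small. Then each $N$-segment has the itinerary of a unique $Z\in\mathcal Z_N$, called its *type*, and it starts as close to $Z$ as we wish.

Two orbit pieces with the same itinerary satisfy
$$\Delta x_{j+1}=d_j\Delta x_j+e_j(a'-a)+O\big(b(|\Delta_j|+|a'-a|)\big),\qquad|d_j|\ge\lambda.\tag{9}$$
Here $d_j$ and $e_j$ are averages of $g'$ and $\partial_ag$ between the two points. For two segments of type $Z$, both $\pi(Z)\prod|d_j|$ and $\pi(Z)\prod|g'(x_j)|$ lie in $[1/C,C]$.

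*Proof.* Expansion and Hölder continuity give bounded distortion, so $\pi(Z)|f^NZ|\le C|Z|$. Let $\Sigma_N$ denote the sum, and let $\delta_k$ be the least length in $\mathcal Z_k$. Then
$$\Sigma_{N+k}\le\lambda^{-k}\sum_Z\pi(Z)\big(2+|f^NZ|/\delta_k\big)\le2\lambda^{-k}\Sigma_N+C/\delta_k.$$
Choosing $k$ with $2\lambda^{-k}<1$ bounds $\Sigma_N$.

By nonresonance, an $f$-orbit meets $\mathcal C$ at most once. If it does, both adjacent itineraries occur nearby. Compactness gives the statement about types. It also shows that an $N$-segment enters a small neighbourhood of $\mathcal C$, depending on $N$, at most once.

The itinerary intervals for $a$ and $a'$ overlap. So some point between $x_j$ and $x_j'$ belongs to both. Change the parameter at that point to obtain (9). For all but one $j$, (H1) shows that $d_j$ is arbitrarily close to a value of $f'$ on $f^jZ$. For the remaining $j$, $\lambda\le|d_j|\le C$. Bounded distortion completes the proof. ∎

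Solving (9) gives
$$\frac{\Delta x_n}{d_0\cdots d_{n-1}}=\Delta x_0+(a'-a)\sum_{j<n}\frac{e_j}{d_0\cdots d_j}+O(b).\tag{10}$$
Suppose both orbits start near $f_{a_0}(c)$, for a turning corner $c$. The first terms of the series then approximate the terms of $\mathcal T(c,a_0)$ with index $j\ge1$, and its tail is geometric. Thus $\partial_af_{a_0}(c)$ plus the series is bounded away from zero when $n$ is large, $A$ is short and $\eta$ is small.

### 3.5 The measure of the excluded set

**Proposition 7.** The parameters in $A$ that are not $n_0$-regular have measure at most $\eta^{1/15}$.

*Proof.* Such a parameter has a visit for which $z^+$ first returns at a time $n<\min(n_0,p)$. By nonresonance of $a_0$, this $n$ is as large as we wish.

Let $v(a)$ be the critical value of $g_a$ on the critical interval of the visit. Its derivative is $\partial_ag$ at the critical point. By (H2) and (2),
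$$|x^+-v(a)|\le C(\rho^2/\eta+b)\le C\eta^{0.1}/|V_n|.\tag{11}$$
The last step uses $n<p$ and $b\Lambda^{n_0}\ll\eta$.

Label the parameter by $n$, the two corners involved, and the itinerary. Apply Lemma 6 with $a_*=a_0$, and let $\Pi$ be the product of $\pi(Z)$ over the $\lfloor n/N\rfloor$ successive types. Then $1/|V_n|$ and $1/\prod|d_j|$ are at most $C^{1+n/N}\Pi$.

Take two parameters with the same label, at distance $h$. By (H2), $|\Delta x_n|\le C(\eta+h)$. Equations (10) and (11), with transversality, now give
$$h\le C^{1+n/N}\eta^{0.1}\Pi.$$
Summing over labels by Lemma 6 bounds the measure by $C_Nn_0C^{n_0/N}\eta^{0.1}$. Choose $N$ large in terms of $L/\alpha$. ∎

**Proposition 8.** For $n\ge n_0$, the parameters that are $n$-regular but not $(n+1)$-regular have measure at most $e^{-\alpha n/4}$.

*Proof.* **Labels.** Such a parameter has a visit with $p>n$ for which $z^+$ is $n$-good but not $(n+1)$-good. Let $t_1<\dots<t_k=n$ be the deep returns of $z^+$. Put $s_i=\log|V_{t_i}|$ and $\ell_i=\min(\ell_{t_i},\alpha n)$. Then
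$$\ell_i\ge LH,\qquad\alpha n\le\sum\ell_i\le2\alpha n,\qquad s_{i+1}\ge s_i+0.9\ell_i,\qquad\kappa n\le s_k\le Cn.$$
In particular, $k=o(n)$. Since $p>n$, the original visit has $\rho\le r_*:=e^{-\lfloor s_k\rfloor/1.9}$.

Lemma 3 applies to the original visit with $r=r_*$, and to the return $t_i$ with $r=r_i:=e^{-\lfloor\ell_i\rfloor}$. Indeed, Lemma 2 gives $J\ge\min(n,p)$ for each of these visits, while $m(r)\le T^{-1}\log(1/r)$.

Label the parameter by the numbers $t_i,\lfloor s_i\rfloor,\lfloor\ell_i\rfloor$ and by these $k+1$ classes. The numerical data are encoded by three subsets of $[0,Cn]\cap\mathbb Z$, each with $o(n)$ elements. So there are $e^{o(n)}$ labels.

Fix a label, and take $s_i,\ell_i$ from one of its members. Define
$$G=\bigcup_i(s_i+0.3\ell_i,\ s_i+0.9\ell_i)\ \setminus\ \bigcup_i[s_i+0.9\ell_i,\ s_i+1.1\ell_i].\tag{12}$$
The intervals in the first union are disjoint, and only an initial part of each is removed. Thus $G$ has at most $k$ components and $|G|\ge0.4\sum\ell_i\ge0.4\alpha n$.

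By Lemma 5, it suffices to show that two members of the label, at distance $h=|a'-a|$, cannot have $\log(1/h)\in G$.

**Forbidden distances.** Suppose that $\log(1/h)$ lies in $G$, in the $i$-th interval. Then $(*)$ holds for $z^+$ at time $t_i$. Also $h\ge e^{-s_k-\alpha n}$ and $r_*^2\le Ce^{-1.05s_k}$. Since $s_k\ge\kappa n$ and $\alpha$ is small,
$$M^3r_*^2\le h\le M^{-4}.$$
Apply Lemma 3 to the two original visits. It gives $M|\Delta|^2=o(h)$ and $D\Delta x=o(h)$. By Taylor's formula and (2),
$$z'^+-z^+=(u_0,0)+\beta(-\theta,1),\qquad u_0=(a'-a)(\partial_ag+o(1)),\qquad M\beta^2=o(h),$$
where $\partial_ag$ is evaluated at the original visit. Hence the vectors
$$\Delta_j=F_{a'}^jz'^+-F_a^jz^+-\beta\,DF_a^j(z^+)(-\theta,1)$$
satisfy Lemma 4(b), with $P_j=(a'-a)\partial_aF+o(h)$.

After division by $a'-a$, the series in that lemma is dominated by $C\sum e^{-\kappa t}$. Together with $u_0$, its first terms approximate those of $\mathcal T(c,a_0)$. Therefore $|u|\ge h/C$.

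The two orbits are thus at distance at least $he^{s_i}/C-(Cb)^{t_i}$ at time $t_i$. By Lemma 3, their distance is at most $C(r_i+h)$. Since $(Cb)^{t_i}\le r_i$ and $s_i$ is large, we get $h\le Ce^{-s_i-\ell_i}$. This contradicts $h>e^{-s_i-0.9\ell_i}$. ∎

Propositions 7 and 8 show that all parameters outside a set of measure $\eta^{1/20}$ are regular.

## 4. Chaos and periodic windows

We use the following result of Burguet [Bu, Theorem 1]. The finiteness statement comes from [BCS], as explained in [Bu, §1].

> For a $C^\infty$ diffeomorphism of a compact surface and $\chi_0>0$, Lebesgue-almost every point with $\limsup\frac1n\log\|DF^n\|\ge\chi_0$ lies in the basin of an ergodic SRB measure with exponent at least $\chi_0$. There are finitely many such measures.

It applies here because an embedding of a closed disc extends to a diffeomorphism of the sphere.

**Proof of conclusion 1.** Let $a$ be regular and put $\chi_0=0.45\kappa$. By (4) and $p+1\le2\ell/\kappa$, every orbit satisfies $|w_t|\ge e^{\chi_0t}$ at its free times. Its sequence of free times can stop only at a saturated return. Let $\tau(z)\le\infty$ be the stopping time.

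Apply the last assertion of Lemma 3 with $r=e^{-T(t+1)}$, so that $m=t$. By Fubini's theorem,
$$\operatorname{Leb}\{\tau=t\}\le e^{-T(t+1)/2}.$$

Restart after each stop: put $m_0=0$ and $m_{i+1}=m_i+\tau(z_{m_i})+1$. For $i\ge1$, the point $z_{m_i}$ is the $z^+$ of a saturated visit, so it is $p$-good. Hence
$$m_{i+1}-m_i\ge p\ge T(m_i-m_{i-1})/C.$$
It follows that $m_{i+1}-m_i\ge Tm_i/C$.

If $z$ restarts infinitely often, then $F^nz\in\{Tn/C\le\tau+1<\infty\}$ for infinitely many $n$. By (H3) and injectivity, the $n$-th of these events has measure at most $Ce^{KBn-T^2n/C}$. This is summable because $B\ll T^2$.

So almost every point has an iterate with $\tau=\infty$, and therefore has upper exponent at least $\chi_0$. Burguet's theorem gives the SRB measures.

Now let $\mu$ be any ergodic measure, with top exponent $\chi$, and let $z$ be typical for $\mu$. If $z$ restarts finitely often, then $\chi\ge\chi_0$. Otherwise $\|DF^m(z_n)\|\ge e^{\chi_0m}$ for arbitrarily large $m\ge n$. By Oseledets' theorem, $\|DF^m(z_n)\|\le C_\delta e^{\delta n+(\chi+\delta)m}$ for every $\delta>0$. Again $\chi\ge\chi_0$. ∎

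**Proof of conclusion 3.** Let $c$ be the only turning corner, and let $A'\subset A$ be an interval. Suppose that no function $a\mapsto f_a^n(c)-c$ takes both signs on $A'$. Then (10), applied to $f$ itself, gives
$$|f_a^n(c)-f_{a'}^n(c)|\ge\lambda^n|a-a'|/C$$
for all large $n$. This is impossible.

So one of these functions takes both signs. Fix its $n$. For small $\eta$, the intermediate value theorem gives $a\in A'$ for which $g_a^n$ fixes the critical point $\hat c$.

On the square of radius $M^{-2}$ about $(\hat c,0)$, we have $\|DF_a^n\|=o(1)$. The centre moves by $O(b)$. Thus $F_a^n$ has a hyperbolic attracting fixed point, which persists for nearby parameters. ∎

## 5. Convergence of the statistics

Let $a_*$ be nonresonant and write $f=f_{a_*}$. We use the following fact [Ho, Le].

> For a piecewise expanding interval map with piecewise Hölder derivative, an ergodic measure of positive entropy satisfies $h_\nu\le\int\log|f'|\,d\nu$. Equality implies absolute continuity.

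Lift $f$ to the subshift of its itineraries. The projection is injective off a countable set. On the subshift, $\log|f'|$ is continuous and entropy is upper semicontinuous. The pressure of $-\log|f'|$ is zero, since $1\le\sum\pi(Z)\le C$. Its equilibrium states therefore project to a nonempty compact convex set $\mathcal N$ of absolutely continuous invariant probabilities.

Let $\psi\in C(I)$ have negative integral for every measure in $\mathcal N$, and write $S_n\psi$ for its Birkhoff sums.

**Proposition 9.** If $\eta$ is small and $a$ is regular and close to $a_*$, then $\liminf S_n\psi/n\le0$ for almost every $F_a$-orbit.

Each SRB measure in conclusion 1 has a basin of positive measure, so it then satisfies $\int\psi\le0$. By the Hahn–Banach theorem, every weak limit lies in $\mathcal N$. Thus Proposition 9 proves conclusion 2 and completes Theorem B.

*Proof.* By compactness and the variational principle, $-\log|f'|+\vartheta\psi$ has negative pressure for small $\vartheta>0$. Choose $\vartheta,\kappa_1>0$ with $\vartheta\|\psi\|_\infty+\kappa_1\le\kappa$ such that, for all large $N$,
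$$\sum_{Z\in\mathcal Z_N}\pi(Z)\exp\big(\vartheta\sup\nolimits_ZS_N\psi\big)\le e^{-2\kappa_1N}.\tag{13}$$
Next choose $\delta$ small, then a new $N$ large, then $|a-a_*|$ and $\eta$ small.

By §4 and Fubini's theorem, it suffices to consider points of $F_a(Q)$ with $\tau=\infty$ on a fixed horizontal line. We show that those for which $n$ is free and $S_n\psi\ge0$ have measure exponentially small in $n$. The Borel–Cantelli lemma then finishes the proof.

Take $n\ge H^2$. There are $o(n)$ blocks before time $n$. Let $\mathcal D\le Cn$ be the sum of $\ell_t$ over the deep returns before $n$.

**Case 1: $\mathcal D\ge\delta n$.** Label each point by the data $t_i,\lfloor s_i\rfloor,\lfloor\ell_i\rfloor$ and the classes of its deep returns, where now $s_i=\log|w_{t_i}|$. There are $e^{o(n)}$ labels. Define $G$ by (12).

Suppose two points with the same label are at distance $h$, with $\log(1/h)$ in the $i$-th interval of $G$. Lemmas 4(a) and 3 give $he^{s_i}\le Ce^{-\ell_i}$, which is impossible. By Lemma 5, this case has measure at most $e^{o(n)-0.4\delta n}$.

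**Case 2: $\mathcal D<\delta n$.** The deep blocks have total length at most $C\delta n$. They divide the rest of $[0,n)$ into *stretches*. Label each point by:

- the positions of all blocks;
- $\lfloor\log|w_t|\rfloor$ at the ends of the stretches, and $\lfloor\ell_t\rfloor$ at deep returns;
- the corner, the sign of $g'(x_t)$, and $\lfloor\log|g'(x_t)|\rfloor$ at each shallow return;
- the itinerary at all other times in the stretches.

Cut these other times into $N$-segments, separately inside and between the shallow blocks. Only $o(n)$ times are left over. Apart from the types of the segments, there are $e^{o(n)}$ labels.

*The measure of one label.* Take two points with the same label, at distance $h$. Suppose that $(*)$ holds at the start of a stretch $[t,t'')$. Lemma 4(a) gives $|\Delta x_t|\ge\max(|\Delta y_t|,\,h|w_t|/2)$.

Along the stretch, every secant slope of $g$ has modulus at least $\eta^L\gg b$. So the difference vector stays nearly horizontal. Lemma 6 and the monotonicity of $g'$ on the critical intervals give
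$$|I|\ge|\Delta x_{t''}|\ge h\,|w_{t''}|\,e^{-\mathrm{err}},$$
where the errors of all stretches add up to at most $Cn/N+o(n)$.

Hence $\log(1/h)$ cannot lie in
$$\big(\log|w_t|+0.3LH,\ \log|w_{t''}|-\mathrm{err}-C\big),$$
unless it lies in one of the closed intervals removed in (12). Those have total length at most $0.2\delta n$. There are at most $1+\delta n/(LH)$ stretches. By Lemma 5, the label has measure at most
$$e^{C\delta n+Cn/N+o(n)}\prod_{\text{stretches}}|w_t|/|w_{t''}|.\tag{14}$$

*Types inside a shallow block.* As in (11), $x^+$ is within $C(\rho^2/\eta+b)$ of the critical value $v(a)$. Compare its orbit with the $g_a$-orbit of $v(a)$. While they are close, their secant slopes are close to $g'$ along the first orbit, with at most one exception in every $N$ steps.

By induction, their distance at time $j\le p$ is at most
$$C^{1+j/N}|V_j|\,(\rho^2/\eta+b)\le C^{1+p/N}\rho^{0.1}=o(1).$$
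Here we used $p\le2\ell/\kappa$ and took $N$ large. So each segment inside a shallow block has at most two possible types.

*Summation.* For each label containing a point with $S_n\psi\ge0$, multiply (14) by $e^{\vartheta S_n\psi}\ge1$. Now sum over the types.

By (13) and Lemma 6, each segment outside the blocks contributes at most $e^{-\kappa_1N}$. By Lemma 2, a shallow block of length $l$ contributes at most
$$2^{l/N}e^{(-1.4\kappa+\vartheta\|\psi\|_\infty)l}\le2^{l/N}e^{-\kappa_1l}.$$
The total is at most $\exp(-\kappa_1n+C\delta n+Cn/N+o(n))$, which is exponentially small. ∎

## 6. From the flow to the map: proof of Theorem A

We verify (H1)–(H3) with $\eta=\epsilon^{\gamma/2}$ and any $\lambda\in(1,\lambda_0)$. Notation introduced in §§6–7 is local to them.

Treat $a$ as a state variable. After a change of time, (1) becomes $Z_++WZ_-$. Multiply $Z_\pm$ by a common positive function and straighten $Z_-$. Near the relevant part of $\Sigma$, the system is then
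$$\dot\xi=P(\xi,y),\qquad\dot y=q(\xi,y)+W(y).\tag{15}$$
The sliding field is $P(\xi,0)$. Away from $\Sigma$, the field converges to $Z_+$ in $C^2$.

### Step 1. The Filippov map

Near a visible fold, choose coordinates $(t,x)$ on $\Sigma$ such that the fold line is $t=0$ and the sliding orbits are $x=\text{const}$. Along $Z_+$ we have $dx/dt=O(y)$. On $\Sigma$, $dy/dt$ is $t$ times a positive function.

Rescale $t$ by $r$ and $y$ by $r^2$. The implicit function theorem shows that the $Z_+$-orbit through $(0,x,-r^2)$ landed on $\Sigma$ at $x+r^3G(x,r)$, with $G$ smooth. So the switch acts on the section $t=0$ as the identity for $y\ge0$, and as
$$(x,y)\mapsto\big(x+(-y)^{3/2}G(x,\sqrt{-y}),\,0\big)\qquad(y<0).\tag{16}$$
This is the discontinuity map of [DKN]. All other passages are smooth. Hence $f$ has the regularity required in §2. Since $\mathcal C$ is fixed, $\partial_af$ is continuous across it.

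### Step 2. Convergence of orbits

For $S_0$ large, the region $y\ge-S_0\epsilon$ is forward invariant, and $W$ is bounded on it. Points of $\mathcal R$ enter it within time $O(y_*)$.

Any limit of solutions in this region solves (15) with $W$ replaced by a function $u(t)\ge0$, where $y\ge0$ and $uy=0$. Two such solutions satisfy $(y-\tilde y)(u-\tilde u)\le0$. Gronwall's inequality gives uniqueness and continuous dependence. So solutions converge to the Filippov ones, and $F_{a,\epsilon}$ embeds $\mathcal R$ into its interior.

Put $m(t)=-W'(y(t))\in(0,C/\epsilon]$. On a compact time interval inside a sliding segment, $q\le-1/C$. Solutions therefore enter and remain in a layer $-S_0\epsilon\le y\le S_1\epsilon$. In this layer $m\ge1/(C\epsilon)$ and $|W''|\le C\epsilon^{-2}$.

In the variables $(\xi,y/\epsilon)$, system (15) is slow–fast, with a normally attracting critical manifold over a neighbourhood of $I$. By Fenichel's theorem [Fe], it has a locally invariant graph $y=\epsilon U(\xi,\epsilon)$, with $U$ bounded in $C^4$. Define $g_a(x)$ as the $x$-coordinate of the return of the point of this graph above $x\in I$. Then $g\to f$ uniformly.

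In Steps 3–5 we argue along arbitrary sequences $\epsilon\to0$ on which $(x,a)$ converges. Uniform statements follow by compactness.

### Step 3. First derivatives

The variational equations are
$$\dot\xi_1=P_\xi\xi_1+P_yy_1,\qquad\dot y_1=q_\xi\xi_1+(q_y-m)y_1.\tag{17}$$
Since $m>0$, their forward propagators are uniformly bounded. By (R) and variation of constants, every higher derivative of the flow is bounded by a power of $1/\epsilon$.

During flight, $m\to0$. During sliding, $y_1\to0$. The component $\xi_1$ is uniformly Lipschitz in time. So in the limit, a landing acts by $(\xi_1,y_1)\mapsto(\xi_1,0)$, and an exit acts by the identity. These are the Filippov derivatives. Hence $\nabla g\to\nabla f$ off $\mathcal C$.

Within time $\delta$ of a grazing time $t_0$, the propagator from $s$ to $t$ is
$$\operatorname{diag}\big(\mathrm{Id},\,e^{-\int_s^tm}\big)+O(\delta).\tag{18}$$
Pass to a subsequence on which $\exp(-\int_{t_0-\delta}^{t_0+\delta}m)\to\vartheta\in[0,1]$. This limit does not depend on small $\delta$. Then
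$$\nabla g\to\vartheta\,\nabla f^{\rm miss}+(1-\vartheta)\,\nabla f^{\rm slide},$$
where the two gradients are the one-sided limits at the corner. This proves (H1).

It also shows that if $|g'|\le\lambda$ along the sequence, then the limit point is a turning corner and $0<\vartheta<1$.

### Step 4. Second derivatives are bounded on passages without grazing

Put $\mathcal K(t,s)=\exp\int_s^t(q_y-m)$. On a passage starting at time $s_0$ with bounded second variation, define
$$Y(t)=\int_{s_0}^t\mathcal K(t,s)\,W''y_1^2\,ds.$$
The second variation satisfies
$$y_2=Y+O\Big(1+\int|\xi_2|\Big),\qquad|\dot\xi_2|\le C(1+|\xi_2|+|y_2|).$$
So it suffices to bound $\int|Y|$ and the final value of $Y$. Mixed derivatives follow by polarization.

*Landing and sliding.* Take $S_1\ge S$ large. Until the time $t_1$ at which $y=S_1\epsilon$, we have $\dot y\le-1/C$ and $0<W''\le C\dot m$. Hence $|Y|\le Cm$ and
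$$\int m\,dt\le C\int|W'|\,dy\le C.$$
After $t_1$, equation (17) gives $|y_1|\le C(e^{-(t-t_1)/C\epsilon}+\epsilon)$. Therefore
$$|Y|\le C\epsilon^{-1}e^{-(t-t_1)/C\epsilon}+C\epsilon.$$
The same estimate covers the initial sliding segment.

*Exit.* Start at a time $s_0$ that precedes the exit by a small fixed $\delta$. The velocity $v=\dot y$ solves
$$\dot v=(q_y-m)v+q_\xi P,$$
and $q_\xi P\ge1/C$ because the fold is visible. The preceding sliding motion gives, at time $s_0$,
$$\epsilon/C\le v\le C\epsilon,\qquad|y_1|\le C\epsilon,\qquad|\dot v|\le C.$$
Comparison with (17) shows that $v>0$ and $|y_1|\le Cv$ throughout the exit.

At $s_0$ we have $W=v-q=O(\delta)+o(1)$. So for small $\delta$, we have $y>S\epsilon$ and $W''>0$ from then on. Differentiating again,
$$\ddot v=(q_y-m)\dot v+W''v^2+O(1).$$
Consequently
$$0\le Y(t)\le C\int_{s_0}^t\mathcal K\,W''v^2\,ds=C\big(\dot v(t)+O(1)\big)\le C,$$
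since $\dot v\le q_yv+q_\xi P$.

### Step 5. The fold

Suppose that $|g'|\le\lambda$, so that $0<\vartheta<1$. Take $\delta$ small. Within time $\delta$ of the grazing, $\dot y>0$ at the level $y=S\epsilon$. So the orbit stays above that level, and $W''>0$.

Let $\beta(s)$ be the derivative of the final $x$-coordinate with respect to $y(s)$. By Step 4 and variation of constants,
$$g''=\int_{t_0-\delta}^{t_0+\delta}\beta\,W''y_1^2\,ds+O(1),\qquad|\partial_ag'|\le C\int_{t_0-\delta}^{t_0+\delta}W''\,ds+C.$$
Let $\beta_0$ be the limiting value of $\beta$ just after the grazing, and $\zeta_0$ that of $y_1$ just before it. Their product is the jump of $f'$, so it is nonzero.

By (18) and $\vartheta>0$, for small $\delta$ the function $\beta y_1^2$ has the sign of $\beta_0$ and is bounded away from zero. By (R),
$$\int W''\,ds\ \ge\ \frac{\epsilon^{-\gamma}}{C}\int_{\{y\le\epsilon^\gamma\}}m\,ds\ =\ \frac{\epsilon^{-\gamma}}C\big(\log\tfrac1\vartheta-o(1)\big).$$
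Thus $|g''|\ge\epsilon^{-\gamma/2}$ and $|\partial_ag'|\le C|g''|$. The sign of $g''$ depends only on the corner, so $g'$ crosses $[-\lambda,\lambda]$ exactly once near it. This proves (H2).

### Step 6. Dissipation

During the final sliding segment, $d=y-\epsilon U$ satisfies $\frac{d}{dt}|d|\le-|d|/(C\epsilon)$. So its value at the return is exponentially small in $1/\epsilon$, for all initial points in $\mathcal R$.

For initial data with $|d|\le\epsilon$, the return map has polynomially bounded $C^3$ norm. By interpolation, its $d$-component has $C^2$ norm at most $\omega=e^{-1/(C\epsilon)}$.

Use the coordinate $\omega^{-1/2}d\in[-1,1]$. The return map takes the form $(g_a(x),0)+E_a$, with
$$\|E\|_{C^2}\le\epsilon^{-C}\omega^{1/2}\le b:=\omega^{1/3}.$$
The divergence of (15) is at least $-C/\epsilon$. By Liouville's formula, $|\det DF|\ge b^K$ for $K$ large. This proves (H3).

All of $\mathcal R$ enters this strip after one return. Theorem A now follows from Theorem B. ∎

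## 7. Grazing–sliding bifurcations

Let $Z_\pm$ depend on two parameters $(\mu,a)$. Suppose that for $\mu=0$ and all $a$ near $a_0$, the field $Z_+$ has a periodic orbit in $y\ge0$, depending smoothly on $a$, that touches $\Sigma$ at a single visible fold.

Use the coordinates of (16), centred at that point. Under the usual nondegeneracy conditions, scaling and translating $x$ brings the $Z_+$-return map to the form
$$(x,y)\mapsto(\tau_Lx+A_{12}y+k\mu,\ x+A_{22}y)+O(2),\qquad k\ne0.$$
We assume this form. Let $\tau_R$ and $\delta_R>0$ be the trace and determinant of its linear part. Put
$$p=\tau_L^2,\qquad q=\delta_R-\tau_L\tau_R.$$
Consider the open region
$$\tau_L<-1,\qquad q>1,\qquad(p-1)(q-1)<1.\tag{19}$$
This is a known region of robust chaos for the piecewise-linear normal form [Ko, Si]. It includes stable grazing cycles, for example $(\tau_L,\tau_R,\delta_R)=(-1.5,\,0.8,\,0.1)$.

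Let $\hat f_a(x)=1+px$ for $x\le0$, and $\hat f_a(x)=1-qx$ for $x\ge0$. This skew tent map has a unique absolutely continuous invariant probability $\nu$ [LY]. It is nonresonant outside countably many algebraic curves in the $(p,q)$-plane.

**Corollary C.** Assume (R). Suppose that at $a_0$ condition (19) holds, $\hat f_{a_0}$ is nonresonant, and
$$\nu\{x<0\}\,\frac{p'(a_0)}{p}+\nu\{x>0\}\,\frac{q'(a_0)}{q}\ne0.\tag{20}$$
Then there is an interval $A$ around $a_0$ with the following properties, for each fixed small $\mu$ with $k\mu<0$.

- Hypotheses (F1)–(F3) hold, with one corner.
- All but countably many parameters in $A$ are transversal, so Theorem A applies around each of them.
- As $\epsilon\to0$, the measure of the parameters in $A$ satisfying conclusion 1 tends to $|A|$, while the parameters with a stable cycle become dense.

Condition (20) excludes just one direction in the $(p,q)$-plane. It holds whenever $p'q'>0$.

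*Proof.* **The return map.** Measure $x$ and $y$ in units of $|k\mu|$, and let $\mu\to0$. By (16), the switch acts as $(x,y)\mapsto(x,y^+)$, where $y^+=\max(y,0)$.

Put $v=-\tau_L-1>0$. An orbit leaving the fold at $(x,0)$ arrives after one loop at $(\tau_Lx-1,\,x)$. After a second loop it arrives at
$$\big(v\,\hat f_a(x/v),\ \tau_Lx-1+A_{22}x^+\big).$$
Let $x\in[v(1-q),v]$.

- If $x\le0$, then (19) gives $\tau_Lx-1<v(1-q)<0$. The first contact therefore occurs outside this interval, and the second loop slides.
- If $x>0$, the first loop makes no contact. The second height is $\tau_Rx-1$, which is negative because $\tau_R|\tau_L|<q<p/(p-1)$.

By (19), a slightly larger interval is mapped into its interior. Place $I$ over that interval, just upstream of the fold line. Then (F1)–(F3) hold for small $\mu$. After rescaling by $v$ and moving the corner to $0$, formula (16) shows that $f_a\to\hat f_a$ piecewise in $C^1$, jointly in $(x,a)$.

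**Transversality.** At $a_0$, put $c_j=\hat f^j(0)$, $s_j=\hat f'(c_j)$ and $S_j=s_1\cdots s_j$, with $S_0=1$. The identity $c_{j+1}/S_j=\sum_{i\le j}1/S_i$ gives $\sum_{i\ge0}1/S_i=0$. Hence
$$\varrho=\sum_{j\ge1}S_{j-1}^{-1}\mathbf 1_{\{x<c_j\}}$$
has compact support (compare [ITN]).

The transfer operator carries the jump of $\varrho$ at $c_j$ to its jump at $c_{j+1}$. The remaining jump, at $c_1$, is determined by the fact that the jumps sum to zero. So $\varrho$ is invariant. It jumps at $c_1$, so it is a nonzero multiple of the density of $\nu$. Finally,
$$\mathcal T=\sum_{j\ge1}\frac{\partial_as_j}{s_j}\,\frac{c_j}{S_{j-1}}=\frac{p'}p\int_{x<0}\varrho+\frac{q'}q\int_{x>0}\varrho,$$
which is nonzero by (20).

The series defining $\mathcal T$ has a uniformly geometric tail. So for $A$ short and $\mu$ small, every nonresonant parameter of $f_a$ is transversal. By (10), applied to $f$, at most one parameter realizes a resonance with a given finite itinerary. Thus the resonant parameters are countable.

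Finitely many intervals from Theorem A now cover all of $A$ except a set of arbitrarily small measure. This gives the last assertion. ∎

**Scope.** The results concern three-dimensional systems with a continuous return map and no crossing segments. In Corollary C, $\mu$ is fixed before $\epsilon\to0$. The exponent $\gamma/40$ has not been optimized.
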